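\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}{Claim}[section]
\newtheorem*{conj}{Conjecture}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}

\title{Equitable list coloring of large graphs\\ with maximum degree $r$ from lists of size $r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The list version of the Chen--Lih--Wu Conjecture, due to Kostochka, Pelsmajer and West, asserts that for $r\ge3$ every connected graph with maximum degree at most $r$, apart from $K_{r+1}$ and $K_{r,r}$, is equitably $r$-choosable. For every $r\ge 3$, we prove it for all sufficiently large $K_r$-free graphs. For $r\ge 6$, we prove it for all large graphs in which a fixed positive fraction of the vertices lie in no $K_r$. In both cases the bounds on the color classes can be prescribed, anywhere in a range of linear width.
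\end{abstract}

\section{Introduction}

We write $\Delta(G)$ for the maximum degree of a graph $G$. A proper coloring is \emph{equitable} if its class sizes differ by at most one. By the theorem of Hajnal and Szemer\'edi~\cite{HS}, $G$ has an equitable $r$-coloring whenever $r>\Delta(G)$. Chen, Lih and Wu~\cite{CLW} conjectured that for $r=\Delta(G)\ge3$ the only connected exceptions are $K_{r+1}$ and, for odd $r$, $K_{r,r}$. Kostochka, Lin and Xiang~\cite{KLX} verified this for planar graphs when $r\ge8$. Very recently, Choi and Sieniawski~\cite{CS} proved it in general.

Much less is known for lists. An \emph{$r$-list assignment} $L$ gives each vertex $v$ a set $L(v)$ of $r$ colors, and an \emph{$L$-coloring} is a proper coloring $f$ with $f(v)\in L(v)$ for all $v$. An $n$-vertex graph is \emph{equitably $r$-choosable} if for every such $L$ it has an $L$-coloring that uses each color at most $\lceil n/r\rceil$ times. Two conjectures from 2003 combine into the following statement.

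\begin{conj}[\textbf{Kostochka, Pelsmajer and West~\cite{KPW}}]
If $r\ge3$ and $G$ is a connected graph with $\Delta(G)\le r$, then $G$ is equitably $r$-choosable, unless $G=K_{r+1}$, or $r$ is odd and $G=K_{r,r}$.
\end{conj}

In~\cite{KPW} this was proved for forests, connected interval graphs and $2$-degenerate graphs with maximum degree at least $5$. Kierstead and Kostochka~\cite{KK13} settled the case $r>\Delta(G)$ for $\Delta(G)\le7$. Kierstead, Kostochka and Xiang~\cite{KKX} introduced a stronger notion. Write $n=r(q-1)+j$ with $1\le j\le r$. A graph is \emph{strongly equitably (SE) $r$-choosable} if the $L$-coloring above can always be chosen with at most $j$ classes of size $q$. They showed that planar graphs with $\Delta(G)\le r$ are SE $r$-choosable for $r\ge9$. See~\cite{survey} for a survey.

We prove the conjecture, in the stronger form, for large graphs with no planarity or degeneracy assumption.

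\begin{thm}\label{free}
For each $r\ge3$, every sufficiently large connected $K_r$-free graph $G$ with $\Delta(G)\le r$ is SE $r$-choosable.
\end{thm}

For $r\ge6$, a large counterexample would have to be almost covered by $r$-cliques.

\begin{thm}\label{six}
Let $r\ge6$ and $\delta>0$, and let $n$ be sufficiently large. If $G$ is a $K_{r+1}$-free $n$-vertex graph with $\Delta(G)\le r$ and at least $\delta n$ vertices of $G$ lie in no $K_r$, then $G$ is SE $r$-choosable.
\end{thm}

Both follow from a result in which every color has its own capacity.

\begin{thm}\label{main}
For all $r\ge3$ and $\delta>0$ there is $\varepsilon>0$ with the following property. Let $G$ be a $K_{r+1}$-free graph with $n\ge r/\varepsilon$ vertices and $\Delta(G)\le r$ such that

(a) $r\ge6$ and at least $\delta n$ vertices lie in no $K_r$, or

(b) $r\le5$ and at most $\varepsilon n$ vertices lie in a $K_r$ or in an $r$-regular component with at most $10$ vertices.

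\noindent Let $L$ be an $r$-list assignment, and let $s(\alpha)\ge(1-\varepsilon)n/r$ be an integer for each color $\alpha$. If more than half of the vertices have the same list $K$, assume also that $\sum_{\alpha\in K}s(\alpha)\ge n$. Then $G$ has an $L$-coloring that uses each color $\alpha$ at most $s(\alpha)$ times.
\end{thm}

To deduce that $G$ is SE $r$-choosable, put $s(\alpha)=q$ for $j$ colors of $K$, if $K$ exists, and $s(\alpha)=q-1$ for all other colors. Together with~\cite{KKX}, this shows that at most finitely many planar graphs $G$ fail to be SE $r$-choosable for some $r\ge\max\{5,\Delta(G)\}$. When all lists are equal, Theorem~\ref{main} gives an $r$-coloring with any prescribed class sizes that sum to $n$ and are at least $(1-\varepsilon)n/r$. Some condition like (a) or (b) is needed for this. Indeed, $K_r$, the square of $C_8$ (for $r=4$) and the strong product $C_5\boxtimes K_2$ (for $r=5$) have independence ratio $1/r$; see~\cite{ABT}.

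We do not settle the whole conjecture. Graphs of small order remain open, and so do graphs with too many $r$-cliques for (a) or (b). Our proof uses compactness and gives no explicit $\varepsilon$.

Several tools come from earlier work. Solo neighbors are used in~\cite{KK08,KLX}, and exchanges along two-colored trees in~\cite{CS}. Bernshteyn and Conley~\cite{BC} balanced colorings by recolorings of bounded size. Our last step is a form of the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}.

Section~2 contains the definitions and states two main lemmas. We derive Theorem~\ref{main} from them in Section~3, and prove them in Sections~4 and~5.

\section{Preliminaries and setup of proofs}

We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$, and $|G|$ for the order of $G$. A \emph{Gallai tree} is a connected graph whose blocks are cliques or odd cycles.

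\begin{lem}\label{ext}
Let $r\ge3$, let $G$ be $K_{r+1}$-free with $\Delta(G)\le r$, and let $L$ be an $r$-list assignment. If a component $C$ of $G-W$ is joined to $W$ by fewer than $|C|/3$ edges, then every $L$-coloring of $G[W]$ extends to $C$. In particular, $G$ has an $L$-coloring.
\end{lem}

\begin{proof}
Each $v\in C$ has at least $d_C(v)$ colors available. If the extension fails, then by the theorem of Borodin~\cite{Bor} and Erd\H{o}s, Rubin and Taylor~\cite{ERT}, $C$ is a Gallai tree and each $v\in C$ has exactly $d_C(v)$ available colors. Hence $d_G(v)=r$ for all $v\in C$. Gallai~\cite{Gal} proved that a Gallai tree other than $K_{r+1}$ with maximum degree at most $r$ has average degree at most $r-1+2/r$. So at least $(1-2/r)|C|\ge|C|/3$ edges leave $C$.
\end{proof}

Fix $r$ and $\delta$, and suppose that Theorem~\ref{main} fails. Letting $\varepsilon\to0$, we get a sequence of counterexamples $(G,L,s)$ with $n\to\infty$ and $s(\alpha)\ge n/r-o(n)$ uniformly in $\alpha$. From now on, colorings and vertex sets are chosen for each term of the sequence, while \emph{constants} do not depend on the term. \emph{Few} means $o(n)$, and \emph{almost all} means all but few.

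Let $f$ be an $L$-coloring. A color of $L(v)$ is \emph{free} for $v$ if it does not occur on $N[v]$. A vertex with no free color is \emph{frozen}. An \emph{$(\alpha,\beta)$-switch} is a component of the subgraph induced by the colors $\alpha$ and $\beta$ that is a path on $1$, $3$, $5$ or $7$ vertices with ends colored $\alpha$, and all of whose lists contain $\alpha$ and $\beta$. Interchanging the two colors on it shrinks the class of $\alpha$ by one and enlarges the class of $\beta$ by one. A vertex that is not frozen forms a switch by itself.

Suppose we are given a set $W$ of few vertices and a partition of the colors into \emph{levels}. A \emph{recoloring} changes an $L$-coloring into another one and keeps the colors on $W$. Its \emph{support} is the set of vertices whose colors change. It is \emph{neutral} if it preserves the number of vertices on each level. Take neutral recolorings of $f$ whose supports have size bounded by a constant, are disjoint, and have no edges between them. Performing all of them gives an $L$-coloring, which we call a \emph{perturbation} of $f$.

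We call $f$ \emph{tight} if almost every vertex

(T1) is frozen,

(T2) lies on no switch whose two colors are on different levels, and

(T3) has a neighbor on another level.

\begin{lem}\label{nofamily}
No nonempty family of tight colorings is closed under perturbations.
\end{lem}

Now suppose that each color $\alpha$ has a \emph{price} $p(\alpha)\ge0$, and that exactly $b$ colors have positive price, where $1\le b\le r-1$. These $b$ colors and their prices are constants. Let the levels be the classes of colors of equal price. The price of $f$ is $\sum_vp(f(v))$. We call $f$ \emph{stable} if

(S1) for every constant $M$ and all large $n$, no recoloring of at most $M$ vertices lowers the price, and

(S2) every level of positive price that has $k$ colors is used on at least $kn/r-o(n)$ vertices.

\begin{lem}\label{stable}
Perturbations of stable colorings are stable, and stable colorings are tight.
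\end{lem}

By Lemmas~\ref{nofamily} and~\ref{stable}, stable colorings do not exist. This remains true on every subsequence.

\section{Proof of Theorem~\ref{main}}

Passing to a subsequence and renaming colors, we may assume one of the following.

(I) For some constant $c>0$, no list is shared by more than $(1-c)n$ vertices.

(II) Almost all vertices have the same list $K$.

\begin{cl}\label{bounded}
Let $t(\alpha)\ge n/r-o(n)$ uniformly in $\alpha$, and in case (II) let $\sum_{\alpha\in K}t(\alpha)\ge n$. Let $f_0$ be an $L$-coloring and $W$ a set of few vertices. Then, on a subsequence, some $L$-coloring agrees with $f_0$ on $W$ and uses each color $\alpha$ at most $t(\alpha)+O(1)$ times.
\end{cl}

\begin{proof}
Put $x_\alpha=\max\{0,|f^{-1}(\alpha)|-t(\alpha)\}$. Among the $L$-colorings $f$ that agree with $f_0$ on $W$, choose one minimizing $\sum x_\alpha^2$. Suppose that $m=\max x_\alpha\to\infty$. For large $n$, at most $r$ colors have $x_\alpha>0$. After renaming colors and passing to a subsequence, these colors are constant and the limits $p(\alpha)=\lim x_\alpha/m$ exist. Let $b$ of them be positive, so that $1\le b\le r$.

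Suppose that a recoloring of at most $M$ vertices changes the class sizes by $d_\alpha$. Then $\sum x_\alpha^2$ changes by at most
\[
2\sum x_\alpha d_\alpha+\sum d_\alpha^2=2m\Bigl(\sum p(\alpha)d_\alpha+o(1)\Bigr).
\]
The last sum has only finitely many possible values, so (S1) holds. Clearly (S2) holds too. As $f$ cannot be stable, $b=r$.

Let $K'$ be the set of colors of positive price. Few vertices have colors outside $K'$. In case (II), colors outside $K$ occur on few vertices, so $K'=K$. Then $n>\sum_{\alpha\in K}t(\alpha)$, a contradiction. In case (I), at least $cn$ vertices have a color outside $K'$ in their lists. Some such $v\notin W$ has only colors of $K'$ on $N[v]$. Recoloring $v$ lowers the price, contrary to (S1).
\end{proof}

{\bf Case 1:} (I) holds. Apply Claim~\ref{bounded} with $W=\emptyset$ and $t(\alpha)=s(\alpha)-\sqrt n$. For large $n$ the resulting coloring respects all capacities, a contradiction.

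\medskip
{\bf Case 2:} (II) holds. Make each color a level, take $W=\emptyset$, and apply Lemma~\ref{nofamily} to the family of all $L$-colorings. Some $L$-coloring $f$ is not tight. Here (T1) implies (T3), so on a subsequence $f$ has $\Omega(n)$ switches.

Let $h=7r(r+1)$. Since $\Delta(G)\le r$, we can choose $r(r-1)\lceil\sqrt n\,\rceil$ switches whose closed neighborhoods $W_i$ are at distance more than $8h$ from each other and from all vertices with lists other than $K$. At most $h$ edges leave each $W_i$. Choose permutations $\pi_i$ of $K$ and color $W_i$ by $\pi_i\circ f$, so as to get $\lceil\sqrt n\,\rceil$ switches for each ordered pair of distinct colors of $K$. Let $W=\bigcup W_i$.

We extend this coloring to each component $C$ of $G-W$. Suppose $C$ is adjacent to exactly $j$ of the sets $W_i$. If $j\ge2$, then $C$ has vertices at each of the distances $1,\dots,4h$ from each of these sets, and so $|C|\ge4hj$. Thus Lemma~\ref{ext} applies unless $j=1$ and $|C|\le3h$. In that case all lists on $C$ equal $K$, and we color $C$ by $\pi_i\circ f$, where $W_i$ is the adjacent set.

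Apply Claim~\ref{bounded} to this coloring with $t=s$. The new coloring contains all the chosen switches, and exceeds the capacities by $O(1)$ in total. If a color $\alpha$ exceeds its capacity, then $\alpha\in K$. Since $\sum_{\beta\in K}s(\beta)\ge n$, some $\beta\in K$ is below its capacity. Interchanging colors on an unused $(\alpha,\beta)$-switch lowers the total excess by one. After $O(1)$ steps all capacities are respected, a contradiction. \qed

\section{Proof of Lemma~\ref{stable}}

Let $f$ be stable and let $f'$ be a perturbation of $f$. Clearly $f'$ satisfies (S2). Suppose that a recoloring of $f'$ with bounded support $S$ lowers the price. Starting from $f$, perform only those pieces of the perturbation whose supports meet $N[S]$, and then recolor $S$. This lowers the price of $f$ and has bounded support, a contradiction. So $f'$ is stable.

To show that $f$ is tight, fix a level $\cA$ other than the most expensive one. Let $A$ be the set of vertices with colors in $\cA$, and let $\cB$ be the set of colors of higher price. For $\beta\in\cB$, let the \emph{demand} $D(\beta)$ be the number of pairs $(y,\alpha)$ with $f(y)=\beta$ and $\alpha\in L(y)\cap\cA$.

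Call $z\in A$ \emph{idle} if it has a free color outside $\cB$, and in this case put $\varphi(z,\beta)=0$. If $z\in A$ is not idle and has $j$ neighbors colored $\beta\in\cB$, put
\[
\varphi(z,\beta)=\begin{cases}j-1&\text{if $j\ge2$ and $\beta\in L(z)$,}\\ j&\text{otherwise.}\end{cases}
\]
When $j\ge1$, we call such a vertex $z$
\begin{itemize}
\item a \emph{$\beta$-splitter} if $\varphi(z,\beta)\ge2$ and $z$ has a free color of price at most $p(\beta)$;
\item a \emph{$\beta$-link} if it is not a $\beta$-splitter, $j\ge2$ and $\beta\in L(z)$;
\item a \emph{$\beta$-stopper} otherwise.
\end{itemize}

A vertex $z\in A$ that is not idle has a neighbor of every color in $L(z)\setminus\cB$ except its own. So it has at most $|L(z)\cap\cB|+1$ neighbors with colors in $\cB$. If it has $|\cB|+1$ of them, then $\cB\subseteq L(z)$ and some color of $\cB$ is repeated. Hence
\begin{equation}\label{cap}
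\sum\nolimits_{\beta\in\cB}\varphi(z,\beta)\le|\cB|\qquad\text{for all }z\in A.
\end{equation}

For $\alpha\in\cA$, an \emph{$(\alpha,\beta)$-group} is a component of the subgraph induced by all vertices colored $\beta$ and the $\beta$-links colored $\alpha$. Let $S(\beta)$ be the number of $\beta$-splitters. Let $R(\beta)$ be the number, over all $\alpha\in\cA$, of $(\alpha,\beta)$-groups with at least two edges to $\beta$-stoppers colored $\alpha$.

\begin{cl}\label{pay}
For each $\beta\in\cB$, we have $D(\beta)\le\sum_{z\in A}\varphi(z,\beta)-\frac15S(\beta)-R(\beta)+o(n)$.
\end{cl}

\begin{proof}
An $(\alpha,\beta)$-group demands one unit for each of its vertices that is colored $\beta$ and has $\alpha$ in its list. It is paid by vertices colored $\alpha$. A link $z$ gives $\varphi(z,\beta)$ to its group, and a stopper gives $1$ along each of its edges to a group.

A group with $u$ vertices colored $\beta$ is connected, so it gets at least $u-1$ from its links. Thus each group counted by $R(\beta)$ is overpaid by at least $1$. Call a group \emph{needy} if its demand is not yet met. A needy group lacks exactly one unit, all its lists contain $\alpha$ and $\beta$, it has at most $u-1$ links, and it is adjacent to no stopper colored $\alpha$.

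Fix a constant $M$. Call a needy group \emph{small} if it has at most $M$ vertices and neither meets $W$ nor is adjacent to $W$. A vertex colored $\beta$ lies in at most $r$ needy groups. So at most $2rn/M+o(n)$ needy groups are not small. For large $n$ and $t\le3$,
\begin{equation}\label{hall}
\mbox{\em any $t$ small $(\alpha,\beta)$-groups are together adjacent to at least $t$ splitters colored $\alpha$.}
\end{equation}
Otherwise, interchange $\alpha$ and $\beta$ on these groups, which saves at least $t(p(\beta)-p(\alpha))$. Their other neighbors colored $\alpha$ are pairwise nonadjacent, and each is idle or a splitter. Move each of them to its cheapest free color. This costs nothing for an idle vertex and at most $p(\beta)-p(\alpha)$ for a splitter. The price drops, contrary to (S1).

Call a small group \emph{pendant} if it is adjacent to only one splitter colored $\alpha$. By~\eqref{hall}, a splitter has at most one pendant group. If it has one, it gives $1$ to that group and $2/5$ to each other adjacent small group. If it has none, it gives $3/5$ to each adjacent small group. Every small group now gets at least $1$: if it is adjacent to exactly two splitters, then by~\eqref{hall} they do not both have pendant groups. A splitter $z$ with $j$ neighbors colored $\beta$ gives at most
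\[
\max\{1+2(j-1)/5,\ 3j/5\}\le\varphi(z,\beta)-1/5.
\]
This proves the inequality with error $2rn/M+o(n)$, and $M$ is arbitrary.
\end{proof}

\begin{cl}\label{level}
Let $a\ge1$ be a constant. Suppose that $|A|\le an/r+o(n)$, and that almost every vertex with color in $\cB$ has at least $a$ colors of $\cA$ in its list. Then

(i) almost every vertex of $A$ is frozen and has a neighbor with color in $\cB$;

(ii) $D(\beta)\le an/r+o(n)$ for each $\beta\in\cB$;

(iii) few switches have one color in $\cA$ and the other in $\cB$.
\end{cl}

\begin{proof}
By (S2),
\begin{equation}\label{demand}
\mbox{\em each level in $\cB$ with $k$ colors has total demand at least $k|A|-o(n)$.}
\end{equation}
Sum Claim~\ref{pay} over $\cB$ and compare with~\eqref{cap} and~\eqref{demand}. We get $S(\beta),R(\beta)=o(n)$ for all $\beta\in\cB$, and equality in~\eqref{cap} for almost all $z\in A$. In particular, almost every $z\in A$ is not idle and has a neighbor with color in $\cB$.

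Suppose that the number of vertices in $A$ with a free color on some level in $\cB$ is not $o(n)$. Take the most expensive such level, and let it have $k$ colors. If $\beta$ is on this level and $\varphi(z,\beta)\ge2$, then $z$ has a free color because $d(z)\le r$. For almost all $z$, this color has price at most $p(\beta)$, and then $z$ is a $\beta$-splitter. So $\varphi(z,\beta)\le1$ for almost all $z$. Also $\varphi(z,\beta)=0$ whenever $\beta$ is free for $z$. By Claim~\ref{pay}, the demand of this level falls short of $k|A|$ by an amount that is not $o(n)$, contrary to~\eqref{demand}. This proves (i).

A frozen vertex $z$ has $\varphi(z,\beta)\le1$, so (ii) follows from (i) and Claim~\ref{pay}. For (iii), it suffices to count switches that avoid $W$ and whose vertices in $A$ are frozen. By (S1), the ends of such a switch have the cheaper color. So it has at least three vertices, its ends are stoppers, and its interior is a group counted by some $R(\beta)$.
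\end{proof}

Apply Claim~\ref{level} to the level of price zero, with $a=r-b$. By (ii) and (S2),
\begin{equation}\label{sizes}
\mbox{\em each color of positive price is used $n/r+o(n)$ times.}
\end{equation}
By (ii) again, almost every vertex whose color has positive price has exactly $r-b$ colors of price zero in its list. Its list therefore contains all colors of positive price. So Claim~\ref{level} also applies, with $a=|\cA|$, to each level $\cA$ of positive price below the top one. This gives (T2) for switches with at least three vertices, and gives (T1) and (T3) below the top level.

By (S1), a free color of a vertex on the top level and outside $W$ is on the top level too. Let $\beta,\gamma$ be colors on this level. Move to $\gamma$ all vertices outside $W$ that are colored $\beta$ and have $\gamma$ free. This is a perturbation, so~\eqref{sizes} still holds, and hence few vertices moved. This proves (T1), and with it the rest of (T2). Finally, every list contains a color of price zero, so frozen vertices on the top level satisfy (T3). \qed

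\section{Proof of Lemma~\ref{nofamily}}

Suppose that $\cF$ is a family of tight colorings closed under perturbations, and let $f\in\cF$.

\subsection{Setup}

\begin{cl}\label{robust}
Consider a property of a vertex that depends only on the coloring within a constant distance of it. Suppose that in each member of $\cF$ almost all vertices have the property. Let $D$ be a constant. Then for almost all $v$ the property holds throughout the ball of radius $D$ around $v$, both in $f$ and after any neutral recoloring supported in this ball.
\end{cl}

\begin{proof}
Since $\Delta(G)\le r$, a constant fraction of the exceptional vertices $v$ can be chosen pairwise far apart. Perform a violating recoloring near each of them. This perturbation has a violation near each chosen vertex, so there are few of them.
\end{proof}

Each argument below involves a ball of constant radius. We use Claim~\ref{robust} for (T1)--(T3), and for each further property once it is proved for all members of $\cF$. Accordingly, \emph{all statements below are made away from few exceptional vertices}.

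Define a digraph on $V(G)$ by letting $v\to u$ if $f(u)\in L(v)$ and $u$ is the only neighbor of $v$ with its color. A neighbor $u$ of $v$ with $v\not\to u$ is \emph{loose} for $v$. As $v$ is frozen, there are two possibilities. Either $d^+(v)=r-1$ and $v$ has at most one loose neighbor, whose color is not in $L(v)$. Or $d^+(v)=r-2$, $d(v)=r$, and $v$ has two loose neighbors, which share a color of $L(v)$. In particular,
\begin{equation}\label{loose}
\mbox{\em neighbors with different colors are never both loose for a vertex.}
\end{equation}
Call $u$ and $v$ \emph{partners} if $u\to v$ and $v\to u$. Swapping the colors of two partners is a neutral recoloring. By (T2), so is interchanging the colors on a switch.

\begin{cl}\label{close}
Suppose that $S$ is colored with two colors, and that interchanging them on $S$ is a neutral recoloring. If $w\notin S$ and $w\to v\in S$, then $w$ has a neighbor in $S$ of the other color. In particular, a partner of $v$ is adjacent to all other in-neighbors of $v$.
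\end{cl}

\begin{proof}
Otherwise $f(v)$ is free for $w$ after the interchange.
\end{proof}

Let $X$ be the set of vertices that lie in no $K_r$. Let $M(v)$ consist of $v$ and its in-neighbors. Call $v$ \emph{central} if it has two in-neighbors of the same color, and call these its \emph{tips}. If $v$ is not central, then all but at most one of its in-neighbors are its partners, so $M(v)$ is a clique by Claim~\ref{close}. If $v$ is central, then $M(v)$ minus either tip is a clique. Hence each $v\in X$ has $d^-(v)\le r-2\le d^+(v)$, unless $v$ is central and $d^-(v)=r-1$. In that case we call $v$ \emph{heavy}.

A central vertex $v$ and its tips $y,y'$ form a switch. By Claim~\ref{close}, an in-neighbor of a tip is adjacent to $v$. It is not adjacent to the other tip, so it is not in $M(v)$. Therefore
\begin{equation}\label{tips}
d^-(y)+d^-(y')\le r-d^-(v).
\end{equation}

\subsection{Cliques of order $r$}

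In this subsection $r\ge6$. Since $\Delta(G)\le r$, the $r$-cliques of $G$ form disjoint \emph{clusters}, each equal to $K_r$ or to $K_{r+1}$ minus an edge. In the second case, call the two nonadjacent vertices \emph{poles}; only they can have neighbors outside the cluster. Every vertex of a cluster has at most one outside neighbor.

\begin{cl}\label{cluster}
(a) The poles of a cluster are the ends of a $3$-vertex switch inside it, and no arc enters this cluster.

(b) If an arc from $w$ enters a cluster $Q=K_r$, then $w$ has at most two neighbors in $Q$.
\end{cl}

\begin{proof}
(a) By~\eqref{loose}, both poles have arcs to some vertex $t$ of the cluster. If their colors differed, then one of them would be a partner of $t$, contrary to Claim~\ref{close}. So they form a switch with $t$. As $t$ has no outside neighbor, Claim~\ref{close} forbids entering arcs.

(b) Otherwise, by~\eqref{loose}, $w$ has arcs to two vertices $v,v'\in Q$. Since $w$ is not in the cluster, it has two non-neighbors $u,u'\in Q$. By Claim~\ref{close}, no edge of the cycle $vuv'u'$ joins partners. By~\eqref{loose}, each of its vertices has an arc along the cycle, so it is a directed cycle. Give each of its vertices the color of its successor. This recoloring is neutral and makes $f(v)$ free for $w$, a contradiction.
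\end{proof}

Call a vertex \emph{mobile} if it is a pole or has at least two partners. If $x$ lies in a cluster $Q=K_r$, then a \emph{head} of $x$ is a vertex $u\in Q$ with $x\to u$ and $u\not\to x$. If $x$ is not mobile, then it has at least $r-3\ge3$ heads. The same is true if an arc enters $Q$ at $x$, by Claims~\ref{close} and~\ref{cluster}(b). By~\eqref{loose}, the heads of $x$ are pairwise partners. So in both situations the same two claims show that
\begin{equation}\label{heads}
\mbox{\em no arc enters $Q$ at a head of $x$.}
\end{equation}

Let $x_0$ be a vertex of color $\alpha$ in one of these two situations. Suppose that it has an outside neighbor $w$ with $w\in X$ or $w\to x_0$. We build a \emph{chain} $x_0,u_1,x_1,u_2,\dots$ as follows. Choose a head $u_i$ of $x_{i-1}$. If $\alpha\notin L(u_i)$, then $d^+(u_i)=r-1$, so an arc leaves the cluster at $u_i$, and the chain ends at this arc. Otherwise $u_i$ has an outside neighbor $x_i$ colored $\alpha$. If $x_i$ is mobile or lies in $X$, the chain ends at $x_i$. If not, then $x_i$ lies in a cluster $K_r$ and we continue.

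A chain can be traced back from any of its heads. Indeed, $x_{i-1}$ is the only loose neighbor of $u_i$ in its cluster. The outside neighbor of $x_{i-1}$ is a previous head exactly when it lies in a cluster and has no arc to $x_{i-1}$. So a chain repeats no vertex, and chains with different first heads share no head. In particular, among chains with different first heads, at most $n/\ell$ reach $\ell$ heads.

Suppose that a chain ends at a mobile vertex $x_m$. If $x_m$ is a pole, let $t$ be the middle vertex of the switch from Claim~\ref{cluster}(a). Otherwise let $t$ be any partner of $x_m$. To \emph{shift} the chain, first interchange the colors on this switch or on $x_mt$. Then swap the colors of $u_i$ and $x_{i-1}$ for $i=m,\dots,1$.

This is a neutral recoloring. Indeed, $t$ is adjacent to none of $x_0,\dots,x_{m-1}$. So when the turn of $u_i$ comes, the colors on $N[x_{i-1}]$ are unchanged and $x_i$ has lost the color $\alpha$. Thus $u_i$ and $x_{i-1}$ are partners at that moment. After the shift, $x_0$ is not colored $\alpha$, and the only new vertices colored $\alpha$ are $t,u_1,\dots,u_m$.

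\begin{cl}\label{nomobile}
If $w\to x_0$, then the chain does not end at a mobile vertex.
\end{cl}

\begin{proof}
Suppose it does. The only neighbor of $w$ colored $\alpha$ is $x_0$. Each neighbor of $u_i$ is in the cluster of $x_{i-1}$ or equals $x_i$, so $w$ is adjacent to no $u_i$. If $x_m$ is a pole, then $w$ is not in its cluster, so $w$ is not adjacent to $t$. Otherwise, by~\eqref{loose}, choose the partner $t$ so that it is not a loose neighbor of $w$. Since $wx_m\notin E(G)$, Claim~\ref{close} gives $w\not\to t$, and again $w$ is not adjacent to $t$. So $\alpha$ is free for $w$ after the shift, a contradiction.
\end{proof}

\subsection{Discharging}

We return to general $r\ge3$. Call $v\in X$ \emph{typical} if it is not central and $d^+(v)=d^-(v)=r-2$.

\begin{cl}\label{typical}
Almost all vertices of $X$ are typical. If $r\ge6$, then few arcs enter or leave clusters.
\end{cl}

\begin{proof}
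Give each $v\in X$ the charge $d^+(v)-d^-(v)$. If $r\le5$, then few vertices lie outside $X$, and we ignore them. If $r\ge6$, give charge $1$ to each arc leaving a cluster and $-1$ to each arc entering one. An arc between two clusters is counted separately in these two roles. The total charge is $o(n)$.

Fix a constant $\ell$. For each entering arc $w\to x_0$, start three chains with different first heads, and discard those that reach $\ell$ heads. Now use two rules.

(R1) Each heavy vertex takes $1/2$ from each of its tips.

(R2) Each entering arc takes $1/2$ from the end of each of its remaining chains.

For $r\ge6$, the tips of a heavy vertex $v$ lie in $X$. Otherwise the cluster of one tip would contain a partner of $v$, and then the other tip too. That partner would be a non-pole with the outside neighbor $v$ in a cluster with poles, which is impossible.

Heavy vertices end with charge $0$, and leaving arcs with at least $1/2$. All but $n/\ell+o(n)$ entering arcs end with $1/2$. By Claim~\ref{nomobile}, a vertex $x$ that pays by (R2) lies in $X$ and has at most one partner. So $d^-(x)\le3$ and $d^+(x)\ge4$. By~\eqref{heads}, the last head of a chain ending at $x$ is loose for $x$, so $x$ pays at most $1$ by (R2). If $x$ pays nothing by (R1), it ends with nonnegative charge.

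Let $y$ be a tip of a heavy vertex. It pays at most $d^+(y)/2$ by (R1), and $d^-(y)\le1$ by~\eqref{tips}. If $r\ge6$, it ends with at least $d^+(y)/2-d^-(y)-1\ge1-d^-(y)$. If $r\le5$, it ends with at least $d^+(y)/2-d^-(y)$. This is nonnegative, because $d^-(y)=1$ puts $y$ in a triangle and so forces $r\ge4$. Moreover, by~\eqref{tips}, one tip of each heavy vertex has in-degree $0$, and this tip ends with at least $1/2$.

Hence the number of heavy vertices and entering arcs is $O(n/\ell)+o(n)$. As $\ell$ is arbitrary, it is $o(n)$. So few initial charges are negative, and therefore few are nonzero. Thus there are few leaving arcs, and almost all $v\in X$ have $d^+(v)=d^-(v)=r-2$. If such a vertex is central, then $r\ge4$. But~\eqref{tips} then gives $2(r-2)\le2$, a contradiction.
\end{proof}

A typical vertex $v$ has degree $r$, its list is the set of colors on $N[v]$, and $M(v)$ is an $(r-1)$-clique. We call $v$ \emph{symmetric} if it has $r-2$ partners. Otherwise it has $r-3$ partners, and we call it \emph{skew}. A skew vertex $v$ has three more neighbors: an in-neighbor $v^-$, an out-neighbor $v^+$, and a vertex $v^\circ$ with the color of $v^-$. There is no arc between $v$ and $v^\circ$. The vertices $v^-$ and $v^+$ are skew as well, and $(v^+)^-=(v^-)^+=v$.

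\begin{cl}\label{swap}
Let $r\le5$, let $u,v$ be partners, and let $w\in N(u)\setminus N[v]$. Then $w$ has a neighbor $u'\ne u$ colored $f(u)$ and a neighbor $v'$ colored $f(v)$. Moreover, $N(v)\setminus N[u]$ contains an in-neighbor of $u'$ and a neighbor of $v'$.
\end{cl}

\begin{proof}
All vertices involved are typical, both before and after swapping the colors of $u$ and $v$. By Claim~\ref{close}, $u$ is loose for $w$ in both colorings. This gives $u'$ and $v'$. The swap creates the arc $w\to u'$ and destroys the arc $w\to v'$. In-degrees do not change, so it also destroys an arc $y\to u'$ and creates an arc $y'\to v'$. Thus $y$ gains a neighbor colored $f(u)$, and $y'$ loses a neighbor colored $f(v)$. Hence $y,y'\in N(v)\setminus N[u]$.
\end{proof}

For $r\le5$, almost all vertices lie outside $r$-regular components of order at most $10$. So finding such a component below is a contradiction.

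\subsection{Proof of the case $r\ge5$}

{\bf Case 1:} There is a skew vertex $v$. Let $w=v^+$. By Claim~\ref{close}, the $r-3$ partners of $w$ are adjacent to $v$, so they lie in $M(v)\cup\{v^\circ\}$. Suppose two of them lie in $M(v)$. By~\eqref{loose}, every other vertex of $M(v)$ has an arc to one of them, and so is adjacent to $w$. Then $M(v)\cup\{w\}$ is an $r$-clique, contrary to $v\in X$. Hence $r=5$, and the partners of $w$ are $v^\circ$ and some $u\in M(v)$. They are adjacent, so $N[u]=N[v]$.

Let $v_0=v$ and $v_{i+1}=v_i^+$ for positive and negative $i$. Let $X_i$ be the set of vertices with closed neighborhood $N[v_i]$. We have just seen that $|X_i|\ge2$. The sets $X_{i-1},X_i,X_{i+1}$ are distinct, since $v_i^\circ$ is adjacent to $v_i$ and $v_{i+1}$ but not to $v_{i-1}$, and $M(v_i)\cup\{v_{i+1}\}$ is not a clique. So they are three pairs that partition $N[v_i]$. As $G$ has no $K_6$, there are no edges between $X_{i-1}$ and $X_{i+1}$.

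Apply Claim~\ref{swap} to the partners $u,w$ and the vertex $v_{-1}$. It gives a vertex $u'\notin N[u]$ with neighbors in both $X_{-1}$ and $X_2$. So $X_{-2}$ equals $X_2$ or $X_3$. The pairs $X_i$ thus form a cycle of length at most $5$, and the component of $v$ has at most $10$ vertices.

\medskip
{\bf Case 2:} Almost all vertices of $X$ are symmetric. By Case~1, this holds in every member of $\cF$. Let $u$ be symmetric, let $Q=M(u)$, and let $w_1,w_2$ be the loose neighbors of $u$, colored $\alpha$. Note that $u$ is loose for both of them.

Suppose $w_i$ has a neighbor $x\ne u$ in $Q$. Then $w_i\to x$ by~\eqref{loose}, and $M(x)\subseteq N[u]$ by Claim~\ref{close}. So $M(x)=(Q\setminus\{v\})\cup\{w_i\}$, where $v$ is the unique non-neighbor of $w_i$ in $Q$. The same holds for each $x\in Q\setminus\{u,v\}$. These $r-3\ge2$ vertices are therefore loose for $v$, contrary to~\eqref{loose}. So $u$ is the only neighbor of $w_i$ in $Q$, and $M(x)=Q$ for all $x\in Q$.

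If $w_1$ is mobile, regard it as a chain with $m=0$. Otherwise $r\ge6$, $w_1$ lies in a cluster $K_r$, and we start a chain at $w_1$. Take a constant $\ell>2/\delta$. We can choose $u$ so that this chain has fewer than $\ell$ heads. Typical vertices are mobile, so by Claim~\ref{typical} we may also assume that it ends at a mobile vertex. Shift the chain.

The vertices of $Q$ lie in $X$ and have no partners colored $\alpha$, so their colors do not change. The vertex $w_1$ loses the color $\alpha$. Since $u$ is still frozen, now $u\to w_2$. Since $u$ is still symmetric, $w_2$ lies in the new $(r-1)$-clique $M(u)$. This is impossible, because $u$ and $w_2$ have no common neighbor.

\subsection{Proof of the case $r=4$}

{\bf Case 1:} There is a symmetric vertex $u$. Let $v,x$ be its partners, $Q=\{u,v,x\}$, and $w_1,w_2$ its loose neighbors. Name the colors so that $u,v,x$ are colored $1,2,3$ and $w_1,w_2$ are colored $4$. Let $u'$ be the second neighbor of $w_2$ colored $1$.

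If $w_i$ is adjacent to $q\in\{v,x\}$, then $w_i\to q$ and $M(q)=\{q,u,w_i\}$. If neither $w_i$ is adjacent to $q$, then $M(q)=Q$, as $M(q)\subseteq N[u]$. Since $u$ lies in no $K_4$, the edges between $\{v,x\}$ and $\{w_1,w_2\}$ form a matching.

\medskip
{\em Case 1.1:} The matching is empty. Then $v$ and $x$ are symmetric partners. By Claim~\ref{swap}, $u'$ has in-neighbors $y\in N(v)\setminus Q$ and $z\in N(x)\setminus Q$. No arc enters $Q$, so by~\eqref{loose} the only neighbor of $y$ in $Q$ is $v$. Hence $y\ne z$, and $yz$ is an edge of the triangle $M(u')$. By Claim~\ref{swap} for the pairs $v,u$ and $v,x$, the neighbors of $y$ are colored $2,2,1,3$. But the color of $z$ does not occur on $Q$, a contradiction.

\medskip
{\em Case 1.2:} The matching is a single edge, say $xw_1$. Then $x\to u$ and $x\to v$, so the fourth neighbor $z$ of $x$ is colored $4$. Apply Claim~\ref{swap} to $u,x$ and $w_2$. It gives $z\to u'$, and a common neighbor $x'\ne x$ of $z$ and $w_2$ colored $3$. Applied to $u,v$ and $w_2$, it gives an in-neighbor $q\in N(v)\setminus N[u]$ of $u'$. It also shows that the neighbors of $w_2$ are colored $1,1,2,3$.

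The repeated color at $q$ is $2$, and at $z$ it is $3$. So $q\ne z$, and $qz$ is an edge of $M(u')$. The loose neighbors of $u'$ are $z$ and $w_2$, so $q$ is a partner of $u'$. Either $w_2$ is adjacent to $q$, or Claim~\ref{swap} applies to $u',q$ and $w_2$. In both cases $w_2$ has a neighbor colored $f(q)$. Since $q$ is adjacent to $u'$ and $v$, this forces $f(q)=3$, and hence $q=x'$. Now both $2$ and $4$ are repeated at $q$, a contradiction.

\medskip
{\em Case 1.3:} The matching has two edges, say $xw_1$ and $vw_2$. There is no arc between $v$ and $x$, so each is loose for the other. Hence $x$ is symmetric with partners $u,w_1$, and $v$ is symmetric with partners $u,w_2$. By Cases~1.1 and~1.2, the same description holds at these vertices, and so on. We get a walk $\dots,v_{-1},v_0,v_1,\dots$ in which consecutive vertices are partners, $N(v_i)=\{v_{i\pm1},v_{i\pm2}\}$, and $f(v_{i+2})=f(v_{i-2})$.

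By Claim~\ref{swap} for $v_i,v_{i-1}$ and $v_{i+2}$, we have $v_{i-3}\to v_{i+4}$. The neighbor $v_{i-4}$ of $v_{i-3}$ has the color of $v_{i+4}$, so $v_{i+4}=v_{i-4}$. Thus the component has at most $8$ vertices.

\medskip
{\bf Case 2:} Almost all vertices are skew, so each has one partner. For partners $u,v$, put $a=v^-$ and $b=u^-$. These are distinct common neighbors of $u$ and $v$, and $ab\notin E(G)$. By~\eqref{loose}, a third common neighbor would be a third in-neighbor of $u$ or of $v$. So $N(u)=\{v,a,b,y\}$ and $N(v)=\{u,a,b,z\}$ with $y\ne z$. Let $u'$ be the second neighbor of $y$ colored $f(u)$, and let $v'$ be the second neighbor of $z$ colored $f(v)$. By Claim~\ref{swap}, $z\to u'$ and $y\to v'$. We show that $u,v$ can be chosen so that
\begin{equation}\label{four}
ay,\ au',\ bz,\ bv'\in E(G).
\end{equation}

Suppose first that some pair has $f(a)\ne f(b)$. Then $a=u^+$ and $y=u^\circ$. The partner of $a$ is adjacent to $a^-=u$, so it is $y$. Since $y^\circ=u$, we have $y^-=u'$, and so $u'$ is adjacent to $a$. By symmetry, \eqref{four} holds.

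Otherwise every pair of partners $u,v$ satisfies $v^-=u^\circ$. Then $y=u^+$ and $y^\circ=u'$. The partner $t$ of $y$ has $t^\circ=y^-=u$, so $t=u^\circ=a$. Also $a^-=y^\circ=u'$. By symmetry, \eqref{four} holds again.

All neighbors of $u,v,a,b,y,z$ are now known. In particular, $N(z)=\{v,v',b,u'\}$ and $N(b)=\{u,v,z,v'\}$. The triangle $M(u')$ contains $z$, and $u'$ is adjacent to neither $v$ nor $b$. So $u'v'\in E(G)$. Then $N(u')=\{a,y,z,v'\}$ and $N(v')=\{b,y,z,u'\}$, and these eight vertices form a component.

\subsection{Proof of the case $r=3$}

{\bf Case 1:} There are partners $u,v$, colored $\alpha,\beta$. Let the other neighbors $w_1,w_2$ of $u$ have color $\gamma$, and let the other neighbors of $v$ have color $\gamma'$. As $u$ is in no triangle, Claim~\ref{swap} applies to each $w_i$. The neighbors of $w_i$ are colored $\alpha,\alpha,\beta$. Its neighbor $u_i\ne u$ colored $\alpha$ has an in-neighbor $y_i\in N(v)\setminus\{u\}$.

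If $\gamma=\gamma'$, then $y_1u_1w_1uw_2u_2y_2$ is a switch. By (T2), $\alpha$ and $\gamma$ are on one level. By symmetry, so are $\beta$ and $\gamma$. Then $u$ violates (T3).

If $\gamma\ne\gamma'$, then $w_i$ has no neighbor colored $\gamma'$. By Claim~\ref{swap}, $u_i$ and $y_i$ are not partners. So $\gamma'$ is the repeated color at $u_i$, and $u_1w_1uw_2u_2$ is a switch. But $v\to u$ and $v$ has no neighbor colored $\gamma$, contrary to Claim~\ref{close}.

\medskip
{\bf Case 2:} Almost all vertices are skew. Write $P(v)=v^-$ and $J(v)=v^\circ$. Then $P$ is injective and $J(J(v))=v$. Put $x=P(v)$ and $y=P(J(v))$. The path $x,v,J(v),y$ is a two-colored component with two vertices of each color, so interchanging its colors is neutral.

By Claim~\ref{close} and the absence of triangles, $P(x)$ is adjacent to $y$. Its only out-neighbor is $x$, so it is not $P(y)$. It is adjacent to $x$, so it is not $J(v)=y^+$, which has the color of $x$. Hence $P(x)=J(y)$. This says that $P^2=JPJ$, and therefore $P^4=JP^2J=P$. So $P^3(v)=v$, and $v$ lies in a triangle. This contradiction completes the proof of Lemma~\ref{nofamily}, and of Theorem~\ref{main}. \qed

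\end{document}
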